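\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\Omega}
\newcommand{\WR}{\W\times\R}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\md}{\mathfrak{d}}
\newcommand{\mf}{\mathfrak{f}}
\newcommand{\mg}{\mathfrak{g}}
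\newcommand{\mh}{\mathfrak{h}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mpp}{\mathfrak{p}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\muk}{\mathfrak{u}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\ws}{\w{\cdot}s}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\bwt}{\bar\w{\cdot}t}
\newcommand{\merg}{\mathfrak{M}_\mathrm{erg}(\W,\sigma)}

\begin{document}
\title[Concave-convex ODEs: bifurcation by comparison]
{Concave-convex nonautonomous scalar equations: the bifurcation diagram
from one barrier and one differential inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Due\~{n}as, N\'{u}\~{n}ez and Obaya described the global bifurcation diagram
of $x'=\mathfrak h(\omega{\cdot}t,x)+\lambda$ for a coercive map $\mathfrak h$
which is concave-convex in measure over a compact base. A short and
self-contained proof of their theorem is given here. The upper bounded solution
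at the bifurcation value is used as a barrier for all larger values of the
parameter. One differential inequality shows that the flow contracts
exponentially above the barrier, and an orbit is attracted by the upper branch
exactly when it gets above the barrier. The diagram follows by comparison of
solutions. Strict concavity and convexity turn out to be unnecessary. The same
elementary tools prove the existence of a unique critical transition for
$x'=h(t,x)-\rho\,k(t,x)$, with no convexity condition on $k$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the parametric family of scalar nonautonomous
ordinary differential equations (ODEs)
\begin{equation}\label{eq:1}
 x'=\mh(\wt,x)+\lb\,,\quad\w\in\W\,,
\end{equation}
where $(t,\w)\mapsto\wt$ is a continuous flow on a compact metric space $\W$,
and $\mh$ is coercive and {\em concave-convex in measure}: the map
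$x\mapsto\mh(\w,x)$ is concave for $x\ge0$ and convex for $x\le0$, except when
$\w$ lies in a set which is null for all the ergodic measures. The main
bifurcation theorem of Due\~{n}as, N\'{u}\~{n}ez and Obaya
\cite[Theorem 4.4]{dno} gives conditions under which the diagram of
\eqref{eq:1} is S-shaped. Two attractive hyperbolic copies of the base coexist
for $\lb$ in an interval $(\lb_-,\lb^+)$, a repulsive compact set separates their
basins, and the global attractor reduces to one hyperbolic copy of the base
outside an interval $[\lb_*,\lb^*]$. Our purpose is to give a simpler proof of
all eight assertions of that theorem.

Nonautonomous saddle-node bifurcations for concave equations have been studied by
N\'{u}\~{n}ez and Obaya~\cite{nuob}, Anagnostopoulou and J\"{a}ger~\cite{anja} and
Longo et al.~\cite{lno}, among others, and the theory in measure is due to
Due\~{n}as et al.~\cite{dno4,dno5}. The proof in \cite{dno}, the only one we know
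of, is built on these last two works. Strict concavity determines the signs of
the Lyapunov exponents of two ordered measurable equilibria, and a criterion on
the exponents of compact invariant sets \cite[Theorem 2.8]{dno4} converts the
signs into continuity and hyperbolicity. With this and the persistence of
hyperbolic solutions, the proofs of \cite[Theorem 3.3 and Proposition 3.5]{dno4}
and \cite[Proposition 3.2 and Theorem 3.3]{dno5} are adapted to two auxiliary
families, one concave-linear and one linear-convex, whose diagrams are then
combined.

Here hyperbolicity is obtained from the increment of the parameter instead.
Suppose that $f$ is concave in $x$, and that $z<a$ are bounded solutions of
$x'=f(t,x)$ and of $x'=f(t,x)+\ep$, with $\ep>0$. Then, for $x\ge z$,
\begin{equation}\label{eq:1key}
 \frac{f(t,x)-f(t,a)}{x-a}\le\frac{f(t,z)-f(t,a)}{z-a}
 =\big(\log(a-z)\big)'-\frac{\ep}{a-z}\,.
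\end{equation}
The logarithm is easily seen to be bounded, so $a$ attracts exponentially all the
solutions above $z$. Concavity in measure only adds an error with zero time
average. We take for $z$ the upper bounded solution at $\lb_-$. This barrier is
the same for every $\lb>\lb_-$, and so the dependence of the basin of attraction
on $\w$ and on $\lb$ can be read from a single open condition. The proof uses no
result of \cite{dno,dno4,dno5}, no invariant measures on $\WR$, no minimal sets
and no persistence theorem. Beyond basic ODE theory, it needs only the
Krylov--Bogolyubov construction, the ergodic decomposition and Birkhoff's theorem,
all on $\W$.

The principle behind \eqref{eq:1key} is old. Contraction of concave monotone maps
above a strict lower solution goes back to Krasnosel'ski\u{\i}~\cite{kras}, and it
was developed for skewproduct semiflows by Novo et al.~\cite{nno} and
N\'{u}\~{n}ez et al.~\cite{nos}. Related estimates for concave fiber maps are given
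by Alsed\`{a} and Misiurewicz~\cite{almi}, and divided differences are a basic tool
in \cite{dno4}. From \cite{dno} we keep the auxiliary families, the transfer of
solutions of constant sign between the families, the definition of the middle
equilibria as boundaries of basins, and the argument for the sign of their
exponents. What we add is the reduction of the whole theorem to \eqref{eq:1key} and
to one fixed barrier.

The paper is organized as follows. Section \ref{sec:2} fixes the terminology and
proves three standard lemmas. Section \ref{sec:3} constructs the
attractor-repeller pair of the concave-linear family. Section \ref{sec:4} contains
the bifurcation theorem, Theorem \ref{th:4}. Section \ref{sec:5}, which relies only
on the lemmas of Section \ref{sec:2}, gives a short proof of the two theorems of
\cite{dno} on critical transitions. The results of \cite{dno} are numbered as in
its arXiv version.

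\section{Basic concepts and three standard lemmas}\label{sec:2}
\subsection{A single equation}
Let $f\colon\R\times\R\to\R$ be {\em $C^1$-admissible}, which means that $f$ and
$f_x$ are bounded and uniformly continuous on $\R\times\mJ$ for each compact
interval $\mJ$. A $C^1$ map $z$ is a {\em lower} (resp.~{\em upper}) {\em solution}
of $x'=f(t,x)$ if $z'\le f(t,z)$ (resp.~$z'\ge f(t,z)$). Applied to any kind of
solution, {\em bounded} means defined and bounded on the whole of $\R$. We write
\[
 f[t;x,y]:=\int_0^1f_x(t,s\,x+(1-s)\,y)\,ds\,,
\]
so that $f(t,x)-f(t,y)=f[t;x,y]\,(x-y)$. Any two solutions satisfy
\begin{equation}\label{eq:2dif}
 x(t)-y(t)=(x(0)-y(0))\,\exp\int_0^tf[s;x(s),y(s)]\,ds\,.
\end{equation}
If $z$ is a lower solution and $y$ is an upper solution, then
$(y-z)'\ge f[t;y,z]\,(y-z)$, and hence each of the inequalities $z\le y$ and $z<y$
is preserved as time increases. This is the {\em comparison principle}. In
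particular, the band between $z$ and $y$ is forward invariant if $z\le y$ on $\R$,
and backward invariant if $y\le z$ on $\R$.

\begin{lema}\label{lema:2comp}
\begin{enumerate}[label=\rm(\roman*),leftmargin=24pt]
\item If a bounded lower solution and a bounded upper solution are ordered on
$\R$, in either way, then there is a bounded solution between them.
\item If $f\le-1$ for $x\ge R$, then every bounded lower solution is less than
$R$. If $f\ge1$ for $x\le-R$, then every bounded upper solution is greater
than $-R$.
\item Let $z,y\colon\R\to[-R,R]$ solve $x'=f(t,x)$ and $x'=f(t,x)+\ep$, with
$\ep>0$, and let $|f_x|<L$ on $\R\times[-R,R]$. If $z\le y$ on $\R$ or $y\le z$ on
$\R$, then $|y-z|\ge\ep/(2L)$.
\end{enumerate}
\end{lema}
\begin{proof}
(i) Take solutions starting in the band at time $-n$ if it is forward invariant,
and at time $n$ if it is backward invariant. Any limit point of their values at
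$0$ is the initial value of a solution which never leaves the band.
\smallskip

(ii) If a lower solution satisfies $z(s)\ge R$, then $z\ge R$ on $(-\infty,s]$ by
comparison. So $z'\le-1$ there, and $z$ is unbounded. The other case is symmetric.
\smallskip

(iii) The map $w:=y-z$ satisfies $w'\ge\ep-L|w|\ge\ep/2$ while $|w|\le\ep/(2L)$.
If $|w(s)|<\ep/(2L)$, then $w$ takes the value $-\ep/(2L)$ before $s$ and the value
$\ep/(2L)$ after $s$. But $w$ does not change sign.
\end{proof}

The second lemma is the scalar case of stability by first approximation.
\begin{lema}\label{lema:2lin}
Let $y$ be a bounded solution, and let $K\ge1$ and $\gamma>0$ satisfy
$\exp\int_0^tf_x(s,y(s))\,ds\le Ke^{-2\gamma t}$ for $t\ge0$. Take $\theta>0$ such
that $|f_x(t,x)-f_x(t,y(t))|\le\gamma$ whenever $|x-y(t)|\le K\theta$. Then every
solution with $|x(0)-y(0)|<\theta$ satisfies
$|x(t)-y(t)|\le Ke^{-\gamma t}|x(0)-y(0)|$ for all $t\ge0$.
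\end{lema}
\begin{proof}
By \eqref{eq:2dif}, the estimate holds as long as $|x-y|\le K\theta$, and it
prevents $|x-y|$ from reaching $K\theta$.
\end{proof}

\subsection{Skewproduct flows}
Let $\sigma(t,\w)=\wt$ be a continuous flow on a compact metric space $\W$, and let
$\merg$ be the set of its ergodic probability measures. We write
$\mf\in C^{0,1}(\WR,\R)$ if $\mf$ and $\mf_x$ are continuous on $\WR$. In this
case all the equations $x'=\mf(\wt,x)$ are given by $C^1$-admissible maps, and
their solutions $v(t,\w,x)$, with $v(0,\w,x)=x$, define the local flow
$\tau(t,\w,x):=(\wt,v(t,\w,x))$.

A map $\mb\colon\W\to\R$ is a {\em $\tau$-equilibrium} if $t\mapsto\mb(\wt)$ solves
$x'=\mf(\wt,x)$ for every $\w$. Lower and upper solutions $\W\to\R$ are defined in
the same way. The graph $\{\mb\}$ of a continuous equilibrium is a {\em $\tau$-copy
of the base}. It is {\em attractive hyperbolic} if there are $K\ge 1$ and
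$\gamma,\theta>0$ such that
\[
 |v(t,\w,x)-\mb(\wt)|\le Ke^{-\gamma|t|}\,|x-\mb(\w)|
 \quad\text{whenever }|x-\mb(\w)|<\theta
\]
for all $t\ge0$, and {\em repulsive hyperbolic} if this holds for all $t\le0$. A
compact invariant set $\mK$ whose sections are nonempty intervals is {\em repulsive}
if it has a bounded open neighborhood $\mV$ such that the forward orbit of each
point of $\mV\setminus\mK$ leaves $\mV$.

\begin{nota}\label{rm:2}
Letting $x\to\mb(\w)$ in the definition of hyperbolicity, we get from
\eqref{eq:2dif} that $\exp\int_0^t\mf_x(\ws,\mb(\ws))\,ds\le Ke^{-\gamma|t|}$ for
all $\w$ and all $t$ of the corresponding sign. Conversely, such a bound implies
hyperbolicity by Lemma \ref{lema:2lin}, with time reversed in the repulsive case.
So, the hyperbolicity of $\{\mb\}$ depends only on the values of $\mf_x$ on
$\{\mb\}$.
\end{nota}

The hypotheses in measure are used only through the next well-known fact. Much
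more general versions are proved in \cite{schr,stst}.
\begin{lema}\label{lema:2erg}
If $\mpp\in C(\W,\R)$ and $\int_\W\mpp\,dm<0$ for all $m\in\merg$, then there are
$K\ge1$ and $\gamma>0$ with $\exp\int_0^t\mpp(\ws)\,ds\le Ke^{-\gamma t}$ for all
$\w\in\W$ and $t\ge0$.
\end{lema}
\begin{proof}
Suppose that for each $n\in\N$ there is $\w_n$ with
$\int_0^n\mpp(\w_n{\cdot}s)\,ds\ge0$. A weak$^*$ limit point of the time averages
over these orbit segments is an invariant probability measure for which $\mpp$ has
nonnegative integral. The same then holds for some ergodic measure, which is
impossible. Hence $\max_{\w\in\W}\int_0^n\mpp(\ws)\,ds<0$ for some $n$. It remains
to cut $[0,t]$ into intervals of length $n$ and a shorter remainder.
\end{proof}

\section{The attractor-repeller pair in the concave-linear case}\label{sec:3}
From now on, $\mh(\w,x):=\mc(\w)+\md(\w)\,x+\mg(\w,x)$, where
\begin{enumerate}[leftmargin=24pt,label=\textup{\textbf{h\arabic*}}]
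\item\label{h1} $\mc,\md\in C(\W,\R)$ and $\mg\in C^{0,1}(\WR,\R)$;
\item\label{h2} $\int_\W\md\,dm>0$ for every $m\in\merg$;
\item\label{h3} $\mh(\w,x)\to\mp\infty$ as $x\to\pm\infty$, uniformly on $\W$;
\item\label{h4} $\mg(\w,0)=\mg_x(\w,0)=0$ and $x\,\mg(\w,x)\le0$ for every
$(\w,x)\in\WR$;
\item\label{h5} for every $m\in\merg$ and $m$-almost every $\w$, the map
$\mg(\w,\cdot)$ is concave on $[0,\infty)$ and convex on $(-\infty,0]$.
\end{enumerate}
These are the conditions {\bf cc1}--{\bf cc6} of \cite{dno} without their two
strictness requirements, which are {\bf cc6} and the last part of {\bf cc4}.

We put $\mh^-:=\mc+\md\,x+\min(\mg,0)$ and $\mh^+:=\mc+\md\,x+\max(\mg,0)$. By
\ref{h4}, they belong to $C^{0,1}(\WR,\R)$, and
\begin{equation}\label{eq:3rel}
\begin{gathered}
 \mh^-\le\mh\le\mh^+,\\
 (\mh,\mh_x)=(\mh^-,\mh^-_x)\ \text{ for }x\ge0\,,\qquad
 (\mh,\mh_x)=(\mh^+,\mh^+_x)\ \text{ for }x\le0\,.
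\end{gathered}
\end{equation}
By \ref{h5}, $\mh^-_x(\w,\cdot)$ is nonincreasing on $\R$ for $m$-almost every $\w$,
for each $m\in\merg$. Let $\tau^\pm_\lb$ and $v^\pm_\lb$ be the flows and the
solutions of the families $x'=\mh^\pm(\wt,x)+\lb$. Let $\mB^\pm_\lb\subset\WR$ be
the sets of initial data of their bounded solutions, and let $\W^\pm_\lb$ be the
projections of these sets on $\W$. We work with the concave-linear family, given by
$\mh^-$, and recover the other one in Remark \ref{rm:3sym}.

Lemma \ref{lema:2erg} applied to $-\md$ shows that the integral
\[
 \mb_\lb(\w):=-\int_0^\infty e^{-\int_0^s\md(\w{\cdot}r)\,dr}\,(\mc(\ws)+\lb)\,ds
\]
converges uniformly on $\W$. It defines a continuous equilibrium of the linear
family $x'=\mc(\wt)+\md(\wt)\,x+\lb$, and hence an upper solution for $\tau^-_\lb$.
We have $\mb_\lb=\mb_0-\lb\,\beta$, with $\beta$ continuous and strictly positive.
So, the numbers $\mu^+:=\min_\W(\mb_0/\beta)$ and $\mu_-:=\max_\W(\mb_0/\beta)$
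satisfy $\mu^+\le\mu_-$ and
\[
 \mb_\lb\ge0\iff\lb\le\mu^+,\qquad\quad\mb_\lb\le0\iff\lb\ge\mu_-\,.
\]
In what follows, $R>0$ is always large enough to have
\begin{equation}\label{eq:3R}
 \mh+\lb\le-1\ \text{ for }x\ge R\,,\qquad\mh+\lb\ge1\ \text{ for }x\le-R\,.
\end{equation}
By \ref{h3}, one value of $R$ serves for all $\lb$ in a given compact interval.

\begin{prop}\label{prop:3}
Under {\rm\ref{h1}--\ref{h5}}, the following properties hold.
\begin{enumerate}[label=\rm(\roman*),leftmargin=24pt]
\item The set $\W^-_\lb$ is closed and invariant. The minimum $\mr^-_\lb(\w)$ and
the maximum $\ma^-_\lb(\w)$ of the sections of $\mB^-_\lb$ define equilibria over
$\W^-_\lb$, with $\mb_\lb\le\mr^-_\lb\le\ma^-_\lb<R$, and $\ma^-_\lb$ is upper
semicontinuous.
\item If $\nu<\lb$, then $\W^-_\nu\subseteq\W^-_\lb$, and
$\mr^-_\lb\le\mr^-_\nu\le\ma^-_\nu\le\ma^-_\lb$ on $\W^-_\nu$.
\item If $\lb\ge\mu_-$, then $\W^-_\lb=\W$ and $\mr^-_\lb=\mb_\lb\le0$.
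\item There exist $\lb_*:=\min\{\lb\,|\;\W^-_\lb\ne\emptyset\}$ and
$\lb_-:=\min\{\lb\,|\;\W^-_\lb=\W\}$. The maps $\mr^-_{\lb_-}$ and $\ma^-_{\lb_-}$
are the pointwise limits of $\mr^-_\lb$ and $\ma^-_\lb$ as $\lb\downarrow\lb_-$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) A bounded solution $x(t)$ is less than $R$ by Lemma \ref{lema:2comp}(ii). The
bounded map $w(t):=\mb_\lb(\wt)-x(t)$ satisfies $w'\ge\md(\wt)\,w$, so it would
grow exponentially if it were positive at some time. Hence $w\le0$. These bounds
and continuous dependence show that
\begin{equation}\label{eq:3compact}
 \{(\lb,\w,x)\,|\;\lb\in\mJ,\ (\w,x)\in\mB^-_\lb\}\ \text{ is compact}
\end{equation}
for each compact interval $\mJ$. Since $\mB^-_\lb$ is invariant and the flow
preserves the order, (i) follows.
\smallskip

(ii) Over $\W^-_\nu$, the maps $\mr^-_\nu$ and $\ma^-_\nu$ are lower solutions for
$\tau^-_\lb$, while $\mb_\lb$ and $R$ are upper solutions. We apply Lemma
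\ref{lema:2comp}(i) to the pairs $\mb_\lb\le\mr^-_\nu$ and $\ma^-_\nu\le R$.
\smallskip

(iii) Since $\mb_\lb\le0$, it is a $\tau^-_\lb$-equilibrium. It is the least
bounded one by (i).
\smallskip

(iv) The bound $R$ corresponding to $\lb=0$ is an upper bound for the bounded
solutions for all $\lb\le0$, and $\mb_\lb>R$ if $-\lb$ is large. For those values,
$\W^-_\lb=\emptyset$. So both sets of parameters are bounded from below. They are
nonempty by (iii) and closed by \eqref{eq:3compact}. The last assertion follows
from (ii) and \eqref{eq:3compact}.
\end{proof}

The barrier announced in the Introduction is the upper semicontinuous map
\[
 \mz:=\ma^-_{\lb_-}\colon\W\to\R\,.
\]
It is a lower solution for $\tau^-_\lb$ for all $\lb>\lb_-$. The next proof is the
only place where concavity enters the proof of the bifurcation theorem.

\begin{teor}\label{th:3}
Let {\rm\ref{h1}--\ref{h5}} hold. Fix $\lb>\lb_-$ and any $R$ satisfying
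\eqref{eq:3R} and $-R\le\mb_{\lb+1}$. Then,
\begin{enumerate}[label=\rm(\roman*),leftmargin=24pt]
\item there is $\eta>0$ with $\mr^-_\lb+\eta\le\mz\le\ma^-_\lb-\eta$.
\item There are $K\ge1$ and $\gamma>0$ such that
\begin{equation}\label{eq:3a}
 |v^-_\lb(t,\w,x)-\ma^-_\lb(\wt)|\le Ke^{-\gamma t}\,|x-\ma^-_\lb(\w)|
\end{equation}
if $t\ge0$ and $\mz(\w)\le x\le R$, and
\begin{equation}\label{eq:3r}
 |v^-_\lb(t,\w,x)-\mr^-_\lb(\wt)|\le Ke^{\gamma t}\,|x-\mr^-_\lb(\w)|
\end{equation}
if $t\le0$ and $\mb_{\lb+1}(\w)\le x\le\mz(\w)$.
\item $\{\ma^-_\lb\}$ and $\{\mr^-_\lb\}$ are hyperbolic $\tau^-_\lb$-copies of the
base, attractive and repulsive respectively.
\item If $x>\mr^-_\lb(\w)$, then $v^-_\lb(t,\w,x)>\mz(\wt)$ for some $t\ge0$.
\end{enumerate}
\end{teor}
\begin{proof}
(i) Combine Proposition \ref{prop:3}(ii) with Lemma \ref{lema:2comp}(iii) for
$\ep:=\lb-\lb_-$.
\smallskip

(ii) We measure the lack of concavity by the continuous map
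\[
 \delta(\w):=\max\{\mh^-_x(\w,x_2)-\mh^-_x(\w,x_1)\,|\;-R\le x_1\le x_2\le R\}\,.
\]
It vanishes almost everywhere for each ergodic measure. Let $\gamma:=\ep/(4R)$.
Lemma \ref{lema:2erg} applied to $\delta-\gamma$ provides $K_0$ such that
\begin{equation}\label{eq:3delta}
 \exp\int_0^t\delta(\ws)\,ds\le K_0\,e^{\gamma t}
 \quad\text{for all }\w\in\W\text{ and }t\ge0\,.
\end{equation}
We fix $\w$, put $f(t,x):=\mh^-(\wt,x)$, and write $z(t)$, $a(t)$ and $r(t)$ for the
values of $\mz$, $\ma^-_\lb$ and $\mr^-_\lb$ at $\wt$. By the definition of $\delta$,
\[
 f[t;x_2,y]\le f[t;x_1,y]+\delta(\wt)
 \quad\text{if }x_1,x_2,y\in[-R,R]\text{ and }x_1\le x_2\,.
\]

If $z(0)\le x\le R$, then $x(t):=v^-_\lb(t,\w,x)$ stays in $[z(t),R]$ for $t\ge0$.
The map $w:=a-z$ takes values in $[\eta,2R]$ and solves $w'=f[t;z,a]\,w+\ep$. Hence
\[
 f[t;x,a]\le f[t;z,a]+\delta(\wt)=\frac{w'}{w}-\frac{\ep}{w}+\delta(\wt)
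 \le(\log w)'-2\gamma+\delta(\wt)\,.
\]
We integrate over $[0,t]$ and use \eqref{eq:2dif} and \eqref{eq:3delta} to get
\eqref{eq:3a}, with $K:=2RK_0/\eta$.

If $\mb_{\lb+1}(\w)\le x\le z(0)$, then $x(t)$ stays in $[\mb_{\lb+1}(\wt),z(t)]$
for $t\le0$, since $\mb_{\lb+1}$ is an upper solution for $\tau^-_\lb$. Now
$w:=z-r$ takes values in $[\eta,2R]$ and solves $w'=f[t;z,r]\,w-\ep$. Hence
\[
 f[t;x,r]\ge f[t;z,r]-\delta(\wt)\ge(\log w)'+2\gamma-\delta(\wt)\,,
\]
and integration over $[t,0]$ gives \eqref{eq:3r} with the same $K$.
\smallskip

(iii) By (ii), the continuous maps $\w\mapsto v^-_\lb(t,\w{\cdot}(-t),R)$ and
$\w\mapsto v^-_\lb(-t,\wt,\mb_{\lb+1}(\wt))$ converge uniformly to $\ma^-_\lb$ and
$\mr^-_\lb$ as $t\to\infty$. So these equilibria are continuous. Since
$\mz+\eta\le\ma^-_\lb<R$ and $\mb_{\lb+1}<\mr^-_\lb\le\mz-\eta$, the estimates in
(ii) hold on uniform neighborhoods of their graphs.
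\smallskip

(iv) Otherwise the solution stays between $\mr^-_\lb$ and $\mz$ for all $t\ge0$.
Then \eqref{eq:3r}, applied at the point $\tau^-_\lb(t,\w,x)$, gives
$0<x-\mr^-_\lb(\w)\le2RKe^{-\gamma t}$ for all $t\ge0$, which is impossible.
\end{proof}

\begin{nota}\label{rm:3sym}
The change $(x,\lb)\mapsto(-x,-\lb)$ replaces $\mh(\w,x)$ by $-\mh(\w,-x)$. It
preserves \ref{h1}--\ref{h5} and interchanges the two auxiliary families. Hence the
sets $\W^+_\lb$ are closed, invariant and nonincreasing in $\lb$, and there exist
\[
 \lb^+:=\max\{\lb\,|\;\W^+_\lb=\W\}\quad\text{and}\quad
 \lb^*:=\max\{\lb\,|\;\W^+_\lb\ne\emptyset\}\,.
\]
For $\lb\le\lb^+$, the least and greatest bounded $\tau^+_\lb$-equilibria,
$\ma^+_\lb$ and $\mr^+_\lb$, satisfy $\ma^+_\lb\le\mr^+_\lb\le\mb_\lb$. They form an
attractor-repeller pair for $\lb<\lb^+$.
\end{nota}

\begin{nota}
The six values $\lb_*,\lb_-,\mu^+,\mu_-,\lb^+,\lb^*$ and the maps $\ma^\pm_\lb$,
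$\mr^\pm_\lb$ are the ones so named in \cite{dno}: see Theorem 3.4(i), (ii), (iv),
(v) and Remark 3.6 of that paper. The additional property
$\inf_\W(\ma^-_{\lb_-}-\mr^-_{\lb_-})=0$, obtained there under strict concavity, is
not part of \cite[Theorem 4.4]{dno}. We neither use nor claim it.
\end{nota}

\section{The concave-convex bifurcation diagram}\label{sec:4}
Let $\tau_\lb$ and $v_\lb$ be the flow and the solutions of \eqref{eq:1}. By
\eqref{eq:3R}, the set $\W\times[-R,R]$ is forward invariant and absorbs each
bounded set. So the intersection of its forward images is the global attractor
$\mA_\lb$. By Lemma \ref{lema:2comp}(ii), $\mA_\lb$ is the union of all the bounded
orbits. Thus
\[
 \mA_\lb=\{(\w,x)\,|\;\ml_\lb(\w)\le x\le\muk_\lb(\w)\}\,,
\]
where $\ml_\lb$ and $\muk_\lb$ are the least and greatest bounded
$\tau_\lb$-equilibria. The following result is \cite[Theorem 4.4]{dno}, with its
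items in the same order, under the weaker hypotheses of Section \ref{sec:3}.

\begin{teor}\label{th:4}
Let {\rm\ref{h1}--\ref{h5}} hold, and suppose that $\lb_-<\mu^+$ and
$\mu_-<\lb^+$; that is, $\lb_*\le\lb_-<\mu^+\le\mu_-<\lb^+\le\lb^*$. Then,
\begin{enumerate}[label=\rm(\roman*),leftmargin=28pt]
\item the sets $\{\ma^-_\lb\}$ for $\lb>\lb_-$ and $\{\ma^+_\lb\}$ for $\lb<\lb^+$
are attractive hyperbolic $\tau_\lb$-copies of the base. The sets $\{\mr^-_\lb\}$
for $\lb\in(\lb_-,\mu^+]$ and $\{\mr^+_\lb\}$ for $\lb\in[\mu_-,\lb^+)$ are
repulsive hyperbolic $\tau_\lb$-copies of the base.
\item $\muk_\lb=\ma^-_\lb$ for $\lb\ge\lb_-$, and $\ml_\lb=\ma^+_\lb$ for
$\lb\le\lb^+$. So the sections of $\mA_\lb$ are $[\ma^+_\lb(\w),\ma^-_\lb(\w)]$ for
$\lb\in[\lb_-,\lb^+]$.
\item Let $\bar\w\in\W$ have a dense orbit. As $t\to\infty$,
$\ma^-_\lb(\bwt)-\ml_\lb(\bwt)\to0$ if $\lb\in(\lb^+,\lb^*]$, and
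$\muk_\lb(\bwt)-\ma^+_\lb(\bwt)\to0$ if $\lb\in[\lb_*,\lb_-)$.
\item $\mA_\lb$ is the attractive hyperbolic copy of the base $\{\ma^-_\lb\}$ for
$\lb>\lb^*$, and $\{\ma^+_\lb\}$ for $\lb<\lb_*$.
\item For $\lb\in(\lb_-,\lb^+]$, there is an upper semicontinuous
$\tau_\lb$-equilibrium $\mm^-_\lb$ with
\[
 \lim_{t\to\infty}(v_\lb(t,\w,x)-\muk_\lb(\wt))=0\iff x>\mm^-_\lb(\w)\,.
\]
Each map $\lb\mapsto\mm^-_\lb(\w)$ is strictly decreasing and left-continuous on
$(\lb_-,\lb^+]$. Moreover, $\mm^-_\lb=\mr^-_\lb$ if $\mr^-_\lb\ge0$, and
$\mm^-_\lb=\mr^+_\lb$ if $\lb\in[\mu_-,\lb^+]$.
\item For $\lb\in[\lb_-,\lb^+)$, there is a lower semicontinuous
$\tau_\lb$-equilibrium $\mm^+_\lb$ with
\[
 \lim_{t\to\infty}(v_\lb(t,\w,x)-\ml_\lb(\wt))=0\iff x<\mm^+_\lb(\w)\,.
\]
Each map $\lb\mapsto\mm^+_\lb(\w)$ is strictly decreasing and right-continuous on
$[\lb_-,\lb^+)$. Moreover, $\mm^+_\lb=\mr^+_\lb$ if $\mr^+_\lb\le0$, and
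$\mm^+_\lb=\mr^-_\lb$ if $\lb\in[\lb_-,\mu^+]$.
\item Both $\mm^-_\lb$ and $\mm^+_\lb$ are equal to $\mr^-_\lb$ for
$\lb\in(\lb_-,\mu^+)$, and to $\mr^+_\lb$ for $\lb\in(\mu_-,\lb^+)$. For
$\lb\in(\lb_-,\lb^+)$, the set
$\mK_\lb:=\{(\w,x)\,|\;\mm^+_\lb(\w)\le x\le\mm^-_\lb(\w)\}$ is compact,
$\tau_\lb$-invariant and repulsive.
\item $\int_\W\mh_x(\w,\mm^\pm_\lb(\w))\,dm\ge0$ for all $\lb\in(\lb_-,\lb^+)$ and
$m\in\merg$.
\end{enumerate}
\end{teor}
\begin{proof}
The symmetry of Remark \ref{rm:3sym} interchanges the two assumed inequalities. It
also interchanges (v) with (vi), and the two halves of each of the other items. So
we prove only one half.
\smallskip

(i)--(ii) Let $\lb\ge\lb_-$. Proposition \ref{prop:3} and $\lb_-<\mu^+$ give
\[
 \ma^-_\lb\ge\mz\ge\mb_{\lb_-}>0\,.
\]
By \eqref{eq:3rel}, $\ma^-_\lb$ is a $\tau_\lb$-equilibrium, so that
$\muk_\lb\ge\ma^-_\lb>0$. Then $\muk_\lb$ is a bounded $\tau^-_\lb$-equilibrium, and
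hence $\muk_\lb=\ma^-_\lb$. If $\lb\le\mu^+$, then $\mr^-_\lb\ge\mb_\lb\ge0$, so
$\mr^-_\lb$ is a $\tau_\lb$-equilibrium too. For $\lb>\lb_-$, Theorem
\ref{th:3}(iii), \eqref{eq:3rel} and Remark \ref{rm:2} give the hyperbolicity.
\smallskip

The remaining items rest on a description of the basin of $\muk_\lb$. For
$\lb>\lb_-$, let $\mU_\lb$ be the set of points $(\w,x)$ with
$\lim_{t\to\infty}(v_\lb(t,\w,x)-\muk_\lb(\wt))=0$. An orbit which meets $\mU_\lb$ is
contained in it. We claim that
\begin{equation}\label{eq:4basin}
 \mU_\lb=\bigcup_{n\in\N}\{(\w,x)\,|\;v_\lb(n,\w,x)>\mz(\w{\cdot}n)\}
 \supseteq\{(\w,x)\,|\;x>\mr^-_\lb(\w)\}\,.
\end{equation}
Indeed, $\mz$ is positive, so it is a lower solution for both $\tau_\lb$ and
$\tau^-_\lb$, and the two flows agree on the forward invariant set $\{x>\mz(\w)\}$.
This set lies in $\mU_\lb$ by \eqref{eq:3a}, since $R$ can be taken arbitrarily
large. Conversely, each orbit of $\mU_\lb$ enters it, since $\muk_\lb\ge\mz+\eta$.
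The last inclusion follows from Theorem \ref{th:3}(iv), as $\mh\ge\mh^-$ gives
$v_\lb\ge v^-_\lb$ for $t\ge0$. The sets in the union increase with $n$. Since $\mz$
is upper semicontinuous, the inequality defining each of them is an open condition
on $(\lb,\w,x)$.
\smallskip

(iii)--(iv) Let $\lb>\lb^+$, and take $(\w,x)\in\mA_\lb$ with $\w\notin\W^+_\lb$.
The bounded solution $v_\lb(\cdot,\w,x)$ does not solve the linear-convex equation,
so it is positive at some time. Since $\lb>\mu_-$, we have $\mr^-_\lb\le0$, and
\eqref{eq:4basin} gives $(\w,x)\in\mU_\lb$. This proves (iii), because a dense orbit
does not meet the proper closed invariant set $\W^+_\lb$.

If $\lb>\lb^*$, then $\W^+_\lb$ is empty, and so $\mA_\lb\subset\mU_\lb$. By
compactness, $\mA_\lb$ lies in one of the sets of the union in \eqref{eq:4basin}. By
invariance, $\ml_\lb>\mz>0$. Now \eqref{eq:3a}, applied at $\w{\cdot}(-t)$, gives
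$|\ml_\lb(\w)-\ma^-_\lb(\w)|\le RKe^{-\gamma t}$ for all $t\ge0$. Hence
$\ml_\lb=\ma^-_\lb=\muk_\lb$.
\smallskip

(v) Let $\lb\in(\lb_-,\lb^+]$. Since $\mh\le\mh^+$, the map $\mr^+_\lb$ is an upper
solution for $\tau_\lb$, and $\mr^+_\lb\le\mb_\lb\le\mr^-_\lb<\mz$. So its graph does
not meet $\mU_\lb$. By \eqref{eq:4basin} and the monotonicity of $v_\lb$ in $x$, each
section of $\mU_\lb$ is an open half-line $(\mm^-_\lb(\w),\infty)$, with
\begin{equation}\label{eq:4m}
 \mr^+_\lb\le\mm^-_\lb\le\mr^-_\lb\,.
\end{equation}
For $t\ge0$, we have $x>\mm^-_\lb(\w)$ if and only if
$v_\lb(t,\w,x)>\mm^-_\lb(\wt)$. By continuity in $x$, $\mm^-_\lb$ is an equilibrium.
The set $\{(\lb,\w,x)\,|\;x>\mm^-_\lb(\w)\}$ is relatively open, so $\mm^-_\lb(\w)$ is
upper semicontinuous jointly in $(\lb,\w)$. It is nonincreasing in $\lb$, because
$v_\lb(n,\w,x)$ increases with $\lb$ and $\mz$ is fixed. These two properties imply
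left-continuity, and Lemma \ref{lema:2comp}(iii) makes the monotonicity strict.

If $\mr^-_\lb\ge0$, then it is a $\tau_\lb$-equilibrium below $\mz$. So its graph
does not meet $\mU_\lb$, and $\mr^-_\lb\le\mm^-_\lb$. If $\lb\ge\mu_-$, then
$\mm^-_\lb\le\mr^-_\lb\le0$. So $\mm^-_\lb$ is a bounded $\tau^+_\lb$-equilibrium, and
$\mm^-_\lb\le\mr^+_\lb$. In both cases \eqref{eq:4m} gives equality.
\smallskip

(vii) Since $\mr^-_\lb\ge0$ for $\lb\in(\lb_-,\mu^+)$, the equalities follow from (v)
and (vi). Let $\lb\in(\lb_-,\lb^+)$. The continuous maps $\ml_\lb<0<\muk_\lb$ have
disjoint basins, so $\mm^+_\lb\le\mm^-_\lb$. By (v) and (vi), $\mK_\lb$ is compact and
invariant. Theorem \ref{th:3}(i), \eqref{eq:4m} and their symmetric versions provide
$\eta>0$ with $\ml_\lb+\eta<\mm^+_\lb\le\mm^-_\lb<\muk_\lb-\eta$. So
$\mV:=\{(\w,x)\,|\;\ml_\lb(\w)+\eta<x<\muk_\lb(\w)-\eta\}$ is a bounded open
neighborhood of $\mK_\lb$. An orbit starting in $\mV\setminus\mK_\lb$ approaches
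$\ml_\lb$ or $\muk_\lb$, and hence it leaves $\mV$.
\smallskip

(viii) Suppose that $\int_\W\mh_x(\w,\mm^-_\lb(\w))\,dm=-3\gamma<0$. The integrand is
bounded and Borel, so Birkhoff's theorem provides $\w$ and $K$ such that
$\exp\int_0^t\mh_x(\ws,\mm^-_\lb(\ws))\,ds\le Ke^{-2\gamma t}$ for all $t\ge0$. By
Lemma \ref{lema:2lin}, the solutions starting slightly above $\mm^-_\lb(\w)$ approach
$\mm^-_\lb(\wt)$. By (v), they approach $\muk_\lb(\wt)$. This contradicts
$\mm^-_\lb<\muk_\lb-\eta$.
\end{proof}

\section{Critical transitions by comparison}\label{sec:5}
Let $\mh$ satisfy \ref{h1}--\ref{h5}. We fix $\bar\w\in\W$, put
$h(t,x):=\mh(\bwt,x)$, and consider
\begin{equation}\label{eq:5}
 x'=h(t,x)-\rho\,k(t,x)\,,\quad\rho\ge0\,,
\end{equation}
under these conditions:
\begin{enumerate}[leftmargin=24pt,label=\textup{\textbf{t\arabic*}}]
\item\label{t1} the bounds $\ml_0$ and $\muk_0$ of $\mA_0$ define attractive
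hyperbolic $\tau_0$-copies of the base, with $\ml_0\le0$; and there is a
$\tau_0$-copy of the base $\{\mm_0\}$ with $\ml_0<\mm_0<\muk_0$ such that
$\lim_{t\to\infty}(v_0(t,\w,x)-\ml_0(\wt))=0$ if $x<\mm_0(\w)$;
\item\label{t2} $k$ is $C^1$-admissible and nonnegative, $k(t,x)\to0$ as
$x\to-\infty$ uniformly in $t$, and $k_x(t,x)\ge0$ if $x\le\ml_0(\bwt)$;
\item\label{t3} for some $t_0\in\R$, $k(t_0,\cdot)$ is strictly positive on
$[\mm_0(\bar\w{\cdot}t_0),\muk_0(\bar\w{\cdot}t_0)]$.
\end{enumerate}
For each $\rho\ge0$, there is $R$ such that the right-hand side of \eqref{eq:5} is at
most $-1$ for $x\ge R$ and at least $1$ for $x\le-R$. By Lemma \ref{lema:2comp} and
continuous dependence, there are least and greatest bounded solutions, with
$-R<l_\rho\le u_\rho<R$. Following \cite[Definition 5.3]{dno}, we speak of
{\em tracking} if $\inf_{t\in\R}(u_\rho(t)-l_\rho(t))>0$, and of {\em tipping} if not.

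\begin{teor}\label{th:5}
Under {\rm\ref{h1}--\ref{h5}} and {\rm\ref{t1}--\ref{t3}}, there is
$\rho_0\in(0,\infty)$ such that \eqref{eq:5} has tracking if $0\le\rho\le\rho_0$ and
tipping if $\rho>\rho_0$. In the second case,
$\lim_{t\to\infty}(u_\rho(t)-l_\rho(t))=0$.
\end{teor}
\begin{proof}
Since $k\ge0$, Lemma \ref{lema:2comp}(i) shows that $l_\rho$ and $u_\rho$ are
nonincreasing in $\rho$. Let $m_0(t):=\mm_0(\bwt)$ and
$\mI:=\{\rho\ge0\,|\;u_\rho\ge m_0\text{ on }\R\}$. This is an interval containing
$0$. It is closed, since it consists of the values of $\rho$ for which some solution
stays between $m_0$ and $u_0$. There is tracking on $\mI$, because
$u_\rho-l_\rho\ge m_0-l_0$ there.

Let us check that $\mI=[0,\rho_0]$ with $0<\rho_0<\infty$. By Remark \ref{rm:2},
\[
 w(t):=\int_{-\infty}^t\exp\Big(\int_s^th_x(r,u_0(r))\,dr\Big)\,ds
\]
is bounded, and it solves $w'=h_x(t,u_0)\,w+1$. So $y:=u_0-\theta\,w$ satisfies
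$y'=h(t,y)-\theta+o(\theta)$ as $\theta\downarrow0$, uniformly in $t$. We fix $\theta>0$
with $y\ge m_0$ and $y'\le h(t,y)-\theta/2$. For small $\rho>0$, $y$ is a lower
solution of \eqref{eq:5}, so $u_\rho\ge y$ and $\rho\in\mI$. On the other hand,
\ref{t3} provides $T,\kappa>0$ with $k(t,x)\ge\kappa$ for $t\in[t_0,t_0+T]$ and
$x\in[m_0(t),u_0(t)]$. For $\rho\in\mI$, this yields $u_\rho'\le M-\rho\,\kappa$ on
$[t_0,t_0+T]$, with $M$ independent of $\rho$. Since $m_0\le u_\rho\le u_0$, the
interval $\mI$ is bounded.

Now let $\rho>\rho_0$. Then $u_\rho$ is below $m_0$ at some time. As in the proof of
\cite[Theorem 5.4]{dno}, comparison with the equation for $\rho=0$ and \ref{t1} give
\begin{equation}\label{eq:5lim}
 \limsup_{t\to\infty}\,(u_\rho(t)-l_0(t))\le0\,.
\end{equation}
Consider the continuous map $\mpp(\w):=\max\{\mh_x(\w,x)\,|\;-R\le x\le\ml_0(\w)\}$,
and let $m\in\merg$. By \ref{h5} and $\ml_0\le0$, we have
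$\mpp(\w)=\mh_x(\w,\ml_0(\w))$ for $m$-almost every $\w$. So
$\int_\W\mpp\,dm<0$, by Remark \ref{rm:2} and Birkhoff's theorem. By \ref{t2},
$h_x(t,x)-\rho\,k_x(t,x)\le\mpp(\bwt)$ for $x\in[-R,l_0(t)]$. Therefore
\eqref{eq:5lim} and the uniform continuity of $h_x$ and $k_x$ give
\[
 (h-\rho\,k)[t;u_\rho(t),l_\rho(t)]\le\mpp(\bwt)+o(1)\quad\text{as }t\to\infty\,.
\]
By \eqref{eq:2dif} and Lemma \ref{lema:2erg}, $u_\rho(t)-l_\rho(t)\to0$.
\end{proof}

\begin{nota}
Taking for $\W$ the hull of $h$, Theorem \ref{th:5} contains
\cite[Theorems 5.4 and 5.6]{dno}, and it does not need their hypotheses on the
convexity of $k$ or $k_x$ and on the position of $\mm_0$ and $\muk_0$. Those theorems
require $k$ to be positive between $\mm_0$ and $\muk_0$ over the whole joint hull of
$h$ and $k$. Since they also assume that $k\to0$ as $t\to-\infty$, this requirement
should be read along the equation \eqref{eq:5} itself, as it is in the application
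of \cite[Section 6.2]{dno}. Either reading implies \ref{t3}.
\end{nota}

\end{document}
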